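\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{rk}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\Db}{\overline D}

\begin{document}
\title[Families of embeddings and inner functions]{Families of Proper Holomorphic Embeddings and Inner Functions with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Di Salvo, Ritter and Wold that a compact family of $n$--connected slit domains $\Omega_r\subset\PP^1$ admits proper holomorphic embeddings into $\C^2$ which vary continuously with $r$. The embeddings are obtained by iterating one explicit formula, which gives the two components in turn a large constant modulus on the boundary. The only approximation theorem required is proved by summing a series of Cauchy integrals.
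\end{abstract}

\maketitle

\section{Introduction}

A finitely connected planar domain without isolated boundary points embeds properly holomorphically into $\C^2$. This is due to Globevnik--Stens\o nes \cite{GS95}, and other proofs were given by \v Cerne--Globevnik \cite{CG00} and Wold \cite{W06}. Di Salvo--Ritter--Wold \cite{DRW23} showed that for slit domains the embedding can be chosen to depend continuously on the slits. Their proof, the only one we know of, builds Fatou--Bieberbach domains from a parametric Carleman theorem, a parametric Anders\'en--Lempert construction with control along unbounded curves, and results on polynomial convexity. For general families of open Riemann surfaces, the approximation theory of Forstneri\v c \cite{F24} has since produced proper maps and proper immersions into $\C^2$ (see Drinovec Drnov\v sek--Kali\v snik \cite{DK25} and Alarc\'on--Forstneri\v c \cite{AF26}), but these need not be injective. The aim of this note is to prove the theorem of \cite{DRW23} using only elementary function theory in one variable.

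\medskip

The closest earlier argument is the one for a single domain or surface in \cite{CG00} and \v Cerne--Forstneri\v c \cite{CF02}. From it we take the idea of starting with an embedding which has an inner function as one component, and of perturbing the map while the domain stays fixed. That argument uses Ahlfors' inner function and a domain of Fatou--Bieberbach type with a boundary piece $\mathscr C^3$--close to a cylinder, and it solves a nonlinear Riemann--Hilbert problem by the implicit function theorem in H\"older spaces. We need none of these. We apply shears $(z,w)\mapsto(z,w+cz^N)$ in alternating directions, a method going back to Stehl\'e \cite{S72} and \cite{GS95}, and we precede each shear by an explicit small correction which makes the modulus of the new component exactly constant on the boundary. The correction is modelled on the quotient $(g+z^N)/(1+z^N\overline{g(1/\bar z)})$ from a classical proof of Carath\'eodory's theorem on approximation by inner functions (see Rudin \cite[Section 5.5]{R69}). Our main observation is that this quotient is compatible with injectivity, provided that the other component is divided by the $N$-th root of the denominator. The parameter then causes no extra work, since every step is given by a formula.

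\medskip

Let $B$ be a compact metric space, and let $a_j\colon B\to\C$ and $b_j\colon B\to(0,\infty)$ be continuous, $j=1,\dots,n$. Assume that for each $r\in B$ the horizontal segments
$$
l_{r,j}:=[a_j(r)-b_j(r),\,a_j(r)],\qquad j=1,\dots,n,
$$
are pairwise disjoint, and call their union $L_r$. This includes the setting of \cite[Theorem 1.1]{DRW23}, where $B$ is a product of closed discs and intervals. We shall prove the following.

\begin{thm}\label{thm:main}
Let $\Omega_r:=\PP^1\setminus L_r$ and
$$
\Omega:=\{(r,z)\in B\times\PP^1: z\in\Omega_r\}.
$$
There is a continuous map $\Xi\colon\Omega\to\C^2$ such that $\Xi(r,\cdot)\colon\Omega_r\to\C^2$ is a proper holomorphic embedding for every $r\in B$.
\end{thm}

\section{The Setup}\label{sec:setup}

In this section we open the slits into analytic curves, and we record that embeddings are stable under small perturbations.

The fiber of a set $E\subset B\times\C$ over $r$ is denoted by $E_r$. We write $\cP(E)$ for the functions $u(r,z)$ which, on some neighborhood of $E$, are continuous in $(r,z)$ and holomorphic in $z$. By Cauchy's formula, $u':=\partial u/\partial z$ is again in $\cP(E)$. We give $\C^2$ the maximum norm $|\cdot|$, and for compact $E$ we set
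$$
\|u\|_E:=\max_E|u|,\qquad \|u\|_{1,E}:=\|u\|_E+\|u'\|_E .
$$
A map $F\in\cP(E)^2$ \emph{embeds} $E$ if $F'\neq0$ on $E$ and $F(r,\cdot)$ is injective on $E_r$ for every $r$.

\begin{df}\label{df:family}
A relatively compact open set $D\subset B\times\C$ with connected fibers is an \emph{analytically bounded family} if there are an annulus $A=\{\rho<|\zeta|<1/\rho\}$, $0<\rho<1$, and $\gamma_1,\dots,\gamma_n\in\cP(B\times A)$ such that:
\begin{enumerate}[label=(\roman*)]
\item for each $r$ the maps $\gamma_j(r,\cdot)$ are injective and have disjoint images,
\item $\gamma_j(r,\zeta)\in D_r$ if and only if $|\zeta|<1$, and
\item $\partial D=\{(r,\gamma_j(r,\zeta)): r\in B,\ |\zeta|=1,\ 1\le j\le n\}$.
\end{enumerate}
\end{df}

The maps $(r,\zeta)\mapsto(r,\gamma_j(r,\zeta))$ are open by Rouch\'e's theorem. Their images therefore form a neighborhood $U$ of $\partial D$, and we may regard $\zeta$ as a function in $\cP(U)$. We set
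$$
\Gamma_s:=\{|\zeta|=s\}\quad(\rho<s<1/\rho),\qquad
K_s:=\Db\setminus\{|\zeta|>s\}\quad(\rho<s\le1).
$$
Thus $K_1=\Db$, and the compact sets $K_s$ with $s<1$ exhaust $D$. Since $(\partial D)_r=\partial D_r$, the maximum principle gives
\begin{equation}\label{eq:max}
\|u\|_{1,\Db}=\|u\|_{1,\partial D}\qquad\text{for all } u\in\cP(\Db).
\end{equation}

\begin{prop}\label{prop:open}
There are an analytically bounded family $D$ and a homeomorphism $\Psi\colon\Omega\to D$ of the form $\Psi(r,z)=(r,\psi_r(z))$, with each $\psi_r\colon\Omega_r\to D_r$ biholomorphic.
\end{prop}

\begin{proof}
The functions below depend continuously on $r$, which we mostly omit from the notation. The Joukowski map
$$
J_j(\zeta):=a_j-\frac{b_j}2+\frac{b_j}4\Big(\zeta+\frac1\zeta\Big)
$$
takes the unit disc conformally onto $\PP^1\setminus l_{r,j}$. Let $\phi_j$ be its inverse, and put
$$
h:=\sum_{j=1}^n\frac{b_j}{4\phi_j}.
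$$
Choose the annulus $A$ so thin that the solid ellipses $J_1(A),\dots,J_n(A)$ are disjoint for every $r$. Attach $n$ copies of $A$ to $\Omega_r$, identifying a point $\zeta$ of the $j$-th copy with $J_j(\zeta)$ when $|\zeta|<1$. This gives a Riemann surface $X_r$, in which $\Omega_r$ and the $n$ unit circles form a compact set $M_r$. The functions $z$, $\phi_k$ and $h$ extend to $X_r$: on the $j$-th annulus we have $z=J_j(\zeta)$ and $\phi_j=\zeta$, while $\phi_k$ for $k\ne j$ is a holomorphic function of $z$ without zeros.

We claim that $h\colon M_r\to\PP^1$ is an injective immersion. Its only pole is $\infty$, and this pole is simple since $h\sim nz$ there. For $p,p'\in M_r\setminus\{\infty\}$, the identity $z=J_j(\phi_j)$ gives
$$
z(p)-z(p')=\frac{b_j}{4}\Big(\frac1{\phi_j(p)}-\frac1{\phi_j(p')}\Big)\big(1-\phi_j(p)\phi_j(p')\big).
$$
As $|\phi_j|\le1$ on $M_r$, it follows that whenever $z(p)\ne z(p')$,
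$$
\operatorname{Re}\frac{h(p)-h(p')}{z(p)-z(p')}=\sum_{j=1}^n\operatorname{Re}\frac1{1-\phi_j(p)\phi_j(p')}\ge\frac n2 .
$$
So $h$ separates all pairs of points that $z$ separates, and $dh\ne0$ wherever $dz\ne0$. There remain the pairs $\zeta\neq\bar\zeta$ and the points $\zeta=\pm1$ on one of the unit circles, say the $j$-th. The terms of $h$ with $k\neq j$ are functions of $z$, so they agree on such pairs and are critical at $\pm1$. The term $b_j/(4\zeta)$ does neither, and the claim follows.

If $A$ is thin enough, then $h$ is injective on all of $X_r$ for every $r$. Otherwise, by compactness, there would be $r_i\to r$ and points $p_i\ne p_i'$ of $X_{r_i}$ with $h(p_i)=h(p_i')$, converging to points $p,p'\in M_r$. Then $p=p'$ by the claim, and Hurwitz's theorem contradicts the fact that $h$ is an immersion at $p$.

Finally fix $\zeta_0\in A$ with $|\zeta_0|>1$, let $c(r)$ be the value of $h$ at the point $\zeta_0$ of the first annulus, and shrink $A$ so that $\zeta_0\notin A$. Then $\psi_r:=1/(h-c(r))$ is a continuous family of injective holomorphic functions $X_r\to\C$. Hence $\Psi$ is continuous, injective and open. The set $D:=\Psi(\Omega)$ has the compact closure $\bigcup_r\{r\}\times\psi_r(M_r)$, and it satisfies Definition \ref{df:family} with $\gamma_j(r,\cdot)$ the restriction of $\psi_r$ to the $j$-th annulus.
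\end{proof}

From now on $D$ denotes an analytically bounded family.

\begin{prop}\label{prop:stable}
Let $\rho<s\le1$, and suppose that $F$ embeds $K_s$. Then every $\tilde F\in\cP(K_s)^2$ with $\|\tilde F-F\|_{1,K_s}$ sufficiently small embeds $K_s$.
\end{prop}

\begin{proof}
The condition $\tilde F'\ne0$ follows from compactness. If injectivity fails, there are maps $F_i$ with $\|F_i-F\|_{1,K_s}\to0$ and distinct points $(r_i,z_i),(r_i,w_i)\in K_s$ with $F_i(r_i,z_i)=F_i(r_i,w_i)$. After passing to a subsequence both sequences of points converge, and they have the same limit $(r,z)$ because $F$ embeds $K_s$. For large $i$ we can join $z_i$ to $w_i$ within $(K_s)_{r_i}$ by a path of length $O(|z_i-w_i|)$. Indeed, if $(r,z)\notin\Gamma_s$ we use a straight segment, and if $(r,z)\in\Gamma_s$ we use a segment in the local coordinate $\log\zeta$, in which $K_s$ is a half--plane. Integrating $F_i'$ along this path gives
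$$
0=\big(F'(r,z)+o(1)\big)(w_i-z_i),
$$
which is impossible since $F'(r,z)\neq0$.
\end{proof}

\section{Inner functions with parameters}\label{sec:approx}

If $g$ is a polynomial and $N\ge\deg g$, then $z^N\bar g$ extends holomorphically from the unit circle to the disc. Theorem \ref{thm:approx} below provides functions with the corresponding property on $D$. For a single domain and an inner function $\tau$, it is a form of Runge's theorem on the Schottky double. We prove it directly by successive reflections, in the spirit of Schwarz's alternating method. It also yields the inner function with which our construction starts (Corollary \ref{cor:inner}).

\subsection{The setup}

We call $f\in\cP(\Db)$ \emph{inner of radius $R$} if $|f|=R$ on $\partial D$ and $|f|<R$ on $D$. By the maximum principle, the second condition follows from the first if no $f(r,\cdot)$ is constant.

\begin{thm}[Runge--type Theorem with reflection]\label{thm:approx}
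Let $\tau\in\cP(\partial D)$ satisfy $|\tau|=1$ on $\partial D$ and $|\tau|<1$ at the points of $D$ near $\partial D$. Let $g\in\cP(\Db)$. Then for all large integers $N$ there are $G_N,H_N\in\cP(\Db)$ such that
\begin{equation}\label{eq:reflect}
H_N=\tau^N\,\overline{G_N}\quad\text{on }\partial D,
\end{equation}
and, as $N\to\infty$,
\begin{equation}\label{eq:size}
\|G_N-g\|_{1,\Db}\to0,\qquad \|H_N\|_{1,\Db}=O(N).
\end{equation}
\end{thm}

\begin{cor}\label{cor:inner}
There is a function $f\in\cP(\Db)$ which is inner of radius $1$.
\end{cor}

\begin{proof}
Apply the theorem with $\tau=\zeta$ and $g=1$, fix $N$ with $\|G_N-1\|_{\Db}<1$, and put $f:=H_N/G_N$. On each boundary curve of $D_r$ the function $f=\zeta^N\overline{G_N}/G_N$ has modulus $1$ and winding number $N$, so it is not constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}

Fix $s\in(\rho,1)$ so close to $1$ that $\tau,g\in\cP(\overline V)$, where $V:=\{s<|\zeta|<1/s\}$, and that
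$$
\kappa:=\|\tau\|_{\Gamma_s}<1.
$$
Let $\cA$ be the space of functions in $\cP(V)$ which extend to elements of $\cP(D\cup V)$. By the maximum principle, $\cA$ is closed under locally uniform convergence on $V$.

We use two operations. The first comes from the reflection $\sigma\colon U\to U$ given on each annulus by $\zeta\mapsto1/\bar\zeta$. It is antiholomorphic on the fibers, fixes $\partial D$ pointwise, and exchanges $\Gamma_s$ with $\Gamma_{1/s}$. Put
$$
Tv:=\tau^N\,\overline{v\circ\sigma}.
$$
Then $T$ preserves $\cP(V)$ and maps $\cP(V\cup\Gamma_{1/s})$ to $\cP(V\cup\Gamma_s)$. On $\partial D$ we have $Tv=\tau^N\bar v$, and hence $TTv=v$ there. Differentiation along the boundary curves gives
\begin{equation}\label{eq:T}
\|Tv\|_{1,\partial D}\le(1+N\|\tau'\|_{\partial D})\,\|v\|_{1,\partial D}.
\end{equation}

The second operation is the Cauchy integral
$$
C_tu(r,z):=\frac1{2\pi i}\int_{(\Gamma_t)_r}\frac{u(r,w)}{w-z}\,dw,
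$$
the curves being oriented by increasing $\arg\zeta$. It belongs to $\cP((B\times\C)\setminus\Gamma_t)$. If $u\in\cP(V\cup\Gamma_s)$ and $1<t<1/s$, then Cauchy's formula reads $u=C_tu-C_su$ on $\{s<|\zeta|<t\}$. Since $\Gamma_t$ is disjoint from $\Db$, this shows that
\begin{equation}\label{eq:cauchy}
u+C_su\in\cA .
\end{equation}

Now define $v_k\in\cP(V\cup\Gamma_{1/s})$ by
$$
v_0:=g,\qquad v_{k+1}:=C_s(Tv_k).
$$
We have $\|Tv_k\|_{\Gamma_s}\le\kappa^N\|v_k\|_{\Gamma_{1/s}}$. A compact set $E\subset V\cup\Gamma_{1/s}$ has positive distance from $\Gamma_s$, so
$$
\|v_{k+1}\|_{1,E}\le c_E\,\kappa^N\|v_k\|_{\Gamma_{1/s}},
$$
with $c_E$ independent of $N$ and $k$. Taking $E=\Gamma_{1/s}$, we find that for large $N$ we have $\|v_k\|_{\Gamma_{1/s}}\le2^{-k}\|g\|_{\Gamma_{1/s}}$ for all $k$. Consequently $\sum_{k\ge1}\|v_k\|_{1,E}=O(\kappa^N)$ for every $E$. The series
$$
x:=v_2+v_4+\cdots,\qquad y:=v_1+v_3+\cdots
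$$
therefore converge locally uniformly on $V$, and $\|x\|_{1,\partial D}+\|y\|_{1,\partial D}=O(\kappa^N)$.

By \eqref{eq:cauchy}, each $Tv_k+v_{k+1}$ lies in $\cA$. Hence so do
\begin{align*}
G_N&:=g+\sum_{k\text{ odd}}(Tv_k+v_{k+1})=g+x+Ty,\\
H_N&:=\sum_{k\text{ even}}(Tv_k+v_{k+1})=Tg+Tx+y,
\end{align*}
and we regard them as elements of $\cP(\Db)$. The right--hand sides show that $TG_N=H_N$ on $\partial D$, which is \eqref{eq:reflect}. Together with \eqref{eq:max} and \eqref{eq:T}, they also show that $\|G_N-g\|_{1,\Db}=O(N\kappa^N)$ and $\|H_N\|_{1,\Db}=O(N)$, which gives \eqref{eq:size}.
\hfill$\blacksquare$

\section{Corrected Shears}\label{sec:shear}

We now come to the inductive step. It passes the property of being inner from one component of an embedding to the other, with a larger radius.

\begin{prop}\label{prop:step}
Suppose that $F=(f,g)$ embeds $\Db$ and that $f$ is inner of radius $R$. Let $K\subset D$ be compact and let $\epsilon>0$. Then there is $\tilde F=(\tilde f,\tilde g)\in\cP(\Db)^2$ such that:
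\begin{enumerate}[label=(\roman*)]
\item $\tilde F$ embeds $\Db$,
\item $\|\tilde F-F\|_{1,K}<\epsilon$,
\item $|\tilde F|\ge\min\{|F|,R\}-\epsilon$ on $D$, and
\item $\tilde g$ is inner of radius at least $R+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Enlarge $K$ so that it meets every fiber of $D$ and $|f|>R-\epsilon/2$ on $D\setminus K$. Apply Theorem \ref{thm:approx} to $\tau:=f/R$ and $g$, and for large $N$ define
\begin{equation}\label{eq:step}
q:=1+\frac{H_N}{N^2},\qquad
\tilde f:=\frac{f}{q^{1/N}},\qquad
\tilde g:=\frac{G_N+N^2\tau^N}{q}.
\end{equation}
By \eqref{eq:size} we have $\|q-1\|_{1,\Db}=O(1/N)$. So the principal branch of $q^{1/N}$ is defined near $\Db$, the functions $\tilde f,\tilde g$ belong to $\cP(\Db)$, and
\begin{equation}\label{eq:close}
\big\|(\tilde f,\,G_N/q)-(f,g)\big\|_{1,\Db}\to0\qquad\text{as }N\to\infty .
\end{equation}
We check that (i)--(iv) hold for all large $N$.

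\smallskip

(i) By \eqref{eq:close} and Proposition \ref{prop:stable}, the map $(\tilde f,G_N/q)$ embeds $\Db$. Since
$$
\tilde g=G_N/q+N^2(\tilde f/R)^N,
$$
we obtain $\tilde F$ by composing this map with the automorphism
$$
(z,w)\mapsto\big(z,\,w+N^2(z/R)^N\big)
$$
of $\C^2$. So $\tilde F$ embeds $\Db$ as well.

\smallskip

(ii) Since $\|\tau\|_K<1$, we have $\|N^2\tau^N/q\|_{1,K}\to0$. Now use \eqref{eq:close}.

\smallskip

(iii) On $K$ this follows from (ii). On $D\setminus K$, \eqref{eq:close} gives
$$
|\tilde F|\ge|\tilde f|>|f|-\epsilon/2>R-\epsilon.
$$

(iv) On $\partial D$ we have $G_N=\tau^N\overline{H_N}$ by \eqref{eq:reflect}, and therefore
$$
\tilde g=N^2\tau^N\,\bar q/q .
$$
Thus $|\tilde g|=N^2$ on $\partial D$. By (ii) we have $|\tilde g|\le\|g\|_K+\epsilon<N^2$ on $K$, so no $\tilde g(r,\cdot)$ is constant. Hence $\tilde g$ is inner of radius $N^2\ge R+1$.
\end{proof}

\begin{rk}
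The coefficient $N^2$ has to meet two demands. It grows faster than $\|H_N\|_{1,\Db}$, so that the correction by $q$ is $\mathscr C^1$--small up to the boundary. It also grows subexponentially, so that the shear has almost no effect on $K$.
\end{rk}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Psi\colon\Omega\to D$ be given by Proposition \ref{prop:open}, and let $f$ be given by Corollary \ref{cor:inner}. The map
$$
F_1(r,z):=(f(r,z),z)
$$
embeds $\Db$, and its first component is inner of radius $R_1:=1$. Choose $\rho<s_1<s_2<\cdots$ tending to $1$, write $E_k:=K_{s_k}$, and put $\epsilon_0:=1$.

Suppose that $F_k$ embeds $\Db$ and that one of its components, which we call $u_k$, is inner of radius $R_k$. By Proposition \ref{prop:stable} there is $0<\epsilon_k\le\epsilon_{k-1}/2$ such that every $F\in\cP(E_k)^2$ with $\|F-F_k\|_{1,E_k}\le2\epsilon_k$ embeds $E_k$. We apply Proposition \ref{prop:step}, with the roles of the two coordinates exchanged when $k$ is even. It gives a map $F_{k+1}$ which embeds $\Db$ and has the following properties:
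\begin{enumerate}[label=(\alph*)]
\item $\|F_{k+1}-F_k\|_{1,E_k}<\epsilon_k$,
\item $|F_{k+1}|\ge\min\{|F_k|,R_k\}-\epsilon_k$ on $D$, and
\item its other component $u_{k+1}$ is inner of radius $R_{k+1}\ge R_k+1$.
\end{enumerate}
This completes the induction. Note that $\sum_{m\ge k}\epsilon_m\le2\epsilon_k\le1$ for $k\ge1$.

By (a), the sequence $F_k$ converges uniformly on compact subsets of $D$ to a map $F\in\cP(D)^2$ with $\|F-F_k\|_{1,E_k}\le2\epsilon_k$. So $F$ embeds every $E_k$, and hence it embeds $D$.

To see that $F$ is proper, fix $k$. For $m\ge k$ we have $R_m\ge R_k$, so (b) gives
$$
\min\{|F_{m+1}|,R_k\}\ge\min\{|F_m|,R_k\}-\epsilon_m .
$$
Summing over $m\ge k$, we obtain
$$
|F|\ge\min\{|F_k|,R_k\}-1\ge|u_k|-1\qquad\text{on }D.
$$
Thus $\{|F|\le R_k-2\}$ is a closed subset of $\{(r,z)\in\Db:|u_k(r,z)|\le R_k-1\}$. The latter set is compact and lies in $D$, because $|u_k|=R_k$ on $\partial D$. Since $R_k\to\infty$, the map $F\colon D\to\C^2$ is proper, and so is its restriction to each fiber.

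Therefore $\Xi:=F\circ\Psi\colon\Omega\to\C^2$ is continuous, and $\Xi(r,\cdot)$ is a proper holomorphic embedding of $\Omega_r$ for every $r\in B$.
\end{proof}

\begin{rk}
The slits were used only in Proposition \ref{prop:open}. The conclusion therefore holds for every analytically bounded family over a compact metric space, for instance for a continuous family of bounded domains whose boundaries consist of $n$ disjoint circles.
\end{rk}

\begin{thebibliography}{99}

\bibitem{AF26}
A.~Alarc\'on and F.~Forstneri\v c, \emph{Families of proper minimal surfaces}, arXiv:2605.19883 (2026).

\bibitem{CF02}
M.~\v Cerne and F.~Forstneri\v c, \emph{Embedding some bordered Riemann surfaces in the affine plane}, Math. Res. Lett. \textbf{9} (2002), 683--696.

\bibitem{CG00}
M.~\v Cerne and J.~Globevnik, \emph{On holomorphic embedding of planar domains into $\C^2$}, J. Anal. Math. \textbf{81} (2000), 269--282.

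\bibitem{DRW23}
G.~D. Di Salvo, T.~Ritter, and E.~F. Wold, \emph{Families of proper holomorphic embeddings and Carleman-type theorem with parameters}, J. Geom. Anal. \textbf{33} (2023), Paper No.~75, arXiv:2211.05397.

\bibitem{DK25}
B.~Drinovec Drnov\v sek and J.~Kali\v snik, \emph{Families of proper holomorphic maps}, arXiv:2511.11188 (2025).

\bibitem{F24}
F.~Forstneri\v c, \emph{Runge and Mergelyan theorems on families of open Riemann surfaces}, arXiv:2412.04608 (2024).

\bibitem{GS95}
J.~Globevnik and B.~Stens\o nes, \emph{Holomorphic embeddings of planar domains into $\C^2$}, Math. Ann. \textbf{303} (1995), 579--597.

\bibitem{R69}
W.~Rudin, \emph{Function theory in polydiscs}, W.~A. Benjamin, New York, 1969.

\bibitem{S72}
J.-L. Stehl\'e, \emph{Plongements du disque dans $\C^2$}, S\'eminaire Pierre Lelong (Analyse), 1970--1971, Lecture Notes in Math., vol.~275, Springer, Berlin, 1972, pp.~119--130.

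\bibitem{W06}
E.~F. Wold, \emph{Proper holomorphic embeddings of finitely and some infinitely connected subsets of $\C$ into $\C^2$}, Math. Z. \textbf{252} (2006), 1--9.

\end{thebibliography}

\end{document}
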